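# A short proof of exponential mixing for the white-forced hyperviscous Burgers equation on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao proved that the damped hyperviscous Burgers equation on $\mathbb R$, with white-in-time forcing in sufficiently many directions, mixes faster than any polynomial in the dual-Lipschitz metric over $H^1$. We give a short proof, which also yields an exponential rate under weaker hypotheses. The main point is to apply Itô's formula to the square root of the energy far from the origin. The cubic energy flux then becomes quadratic, and one exponential supermartingale controls the distance between two coupled solutions.

## 1. Introduction

Let $H=L^2(\mathbb R)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. Let $\|\cdot\|_s$ be the norm of $H^s(\mathbb R)$, and let $V=H^1(\mathbb R)$. We consider

$$
du+(au+u_{xxxx}+uu_x)\,dt=h\,dt+dW,\qquad W=\sum_{i\ge1}b_i\beta_ie_i. \tag{1}
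$$

Here $a>0$, $h\in H$, $(e_i)$ is an orthonormal basis of $H$, the $\beta_i$ are independent Brownian motions, and $B_1=\sum b_i^2<\infty$. We write $P_t(y,\cdot)$ for the law at time $t$ of the solution started at $y$. For $X=H$ or $V$, put

$$
\|f\|_{L(X)}=\sup|f|+\operatorname{Lip}_X(f),\qquad
\|\mu-\nu\|^*_{L(X)}=\sup_{\|f\|_{L(X)}\le1}|\mu(f)-\nu(f)|.
$$

### Known results

Let $\varphi(x)=\ln(x^2+2)$. Gao's assumption **(A)** is that $\varphi h\in H$ and that the sums

$$
B_1,\qquad B_2=\sum b_i^2\|\varphi e_i\|^2,\qquad \sum b_i^2\|e_i\|_3^2,\qquad \sum|(h,e_i)|\,\|e_i\|_3
$$

are finite.

**Theorem (Gao [5, Theorem 1.1]).** *Under (A) there is an $N$ such that, if $b_1,\dots,b_N\ne0$, then (1) has a unique stationary measure $\mu$ on $V$, and for every $p>1$*

$$
\|P_t(y,\cdot)-\mu\|^*_{L(V)}\le C_p\big(1+\|y\|_1^2+\|y\|^{14/3}\big)(1+t)^{-p},\qquad y\in V,\ t\ge0 .
$$

The proof uses the space-time weight with which Nersesyan and Zhao [10] obtained exponential mixing for the Ginzburg–Landau equation on $\mathbb R$. The same approach gives polynomial mixing for the damped Navier–Stokes system on $\mathbb R^2$ [11]. Gao and Li [6] extended it to a class of viscous conservation laws containing (1). They obtain polynomial rates in the metric over $H$, for $h\in\operatorname{span}(e_1,\dots,e_N)$. For the Navier–Stokes system in a pipe, Zhao [16] recently replaced the space-time weight by an asymptotic compactness argument, again with polynomial rates. All these proofs construct a coupled Markov process and verify recurrence and squeezing properties for it.

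### What is new

**Theorem 1.** *Fix $a>0$, the basis $(e_i)$, and a function $\omega:[0,\infty)\to(0,\infty)$ tending to $0$ at infinity. There is an $N$, depending only on these data, with the following property. Suppose that $b_1,\dots,b_N\neq0$ and*

$$
\int_{|x|\ge R}\Big(h^2+\sum_i b_i^2e_i^2\Big)dx\le\omega(R)\qquad\text{for all }R\ge0. \tag{2}
$$

*Then (1) has a unique stationary measure $\mu$ on $H$. It is carried by $V$, and there are $C,\gamma>0$ such that*

$$
\|P_t(y,\cdot)-\mu\|^*_{L(V)}\le C(1+\|y\|^2)\,e^{-\gamma t} \tag{3}
$$

*for all $y\in H$ and $t>0$, and also for $t=0$ if $y\in V$.*

Under (A), condition (2) holds with $\omega(R)=A/\varphi(R)^2$ for any $A>\|\varphi h\|^2+B_2$. So Theorem 1 contains Gao's theorem, with $N$ depending on the force only through the bound $A$. Moreover, every $h\in H$ and $(b_i)\in\ell^2$ satisfy (2) for some $\omega$, so the force needs no smoothness and no particular rate of decay. To my knowledge, the exponential rate is new.

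The simplification comes from one observation. The equation for a localised energy $\|\psi u\|^2$ contains the cubic flux $\int\psi\psi_xu^3$. In [5] this term is estimated by Young's inequality. That produces $\|u\|^{14/3}$, which the exponential martingale inequality does not control. But the flux is at most $C\|\psi_x\|_\infty\|\psi u\|\,\|u\|_1^2$, and the factor $\|\psi u\|$ cancels in the equation for $\sqrt{\eta^2+\|\psi u\|^2}$, where $\eta>0$ is a constant. If $\psi$ varies slowly, what remains is absorbed by the ordinary energy dissipation.

This gives a contraction estimate in expectation, valid for all initial data and all times (Proposition 2). As a result we need no space-time weight, high-moment growth estimates, irreducibility, recurrence times, coupled Markov process or abstract mixing criterion.

The other ideas are known. Finite-dimensional stabilisation goes back to Foiaş and Prodi [4], and we use the linear feedback of [2, 7, 16]. Slowly varying cut-offs are standard in tail estimates [15]. Sections 4 and 5 follow the generalised coupling argument of Butkovsky, Kulik and Scheutzow [2] and the weak Harris argument of Hairer, Mattingly and Scheutzow [8]. We prove these steps in full. Only well-posedness and textbook facts are quoted.

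## 2. Preliminaries

Put

$$
D(u)=a\|u\|^2+\|u_{xx}\|^2,\qquad M=(1+1/a)\,\omega(0).
$$

By (2), $B_1+\|h\|^2/a\le M$. The form $D(u)$ is equivalent to $\|u\|_2^2$. Hence $\|u\|$, $\|u_x\|$, $\|u\|_\infty$ and $\|u_x\|_\infty$ are at most $c_0D(u)^{1/2}$, where $c_0=c_0(a)$. For $u,v\in H^2$ and $w=u-v$, integration by parts gives

$$
(uu_x,u)=0,\qquad 2(uu_x-vv_x,w)=(u_x,w^2)=(v_x,w^2). \tag{4}
$$

Let $\Pi_N$ be the orthogonal projection of $H$ onto $\operatorname{span}(e_1,\dots,e_N)$.

**Well-posedness.** We use the following case of the theorem of Liu and Röckner [9, Theorem 1.1]. Let $\mathcal A(t,\cdot):H^2\to H^{-2}$ be progressively measurable and hemicontinuous. Suppose that, for some $c,C>0$ and some adapted $F\ge0$ with $\mathbb E\int_0^tF^2<\infty$ for all $t$,

$$
\begin{gathered}
2\langle\mathcal Au-\mathcal Av,u-v\rangle\le C(1+\|v\|_2^2)\|u-v\|^2,\\
2\langle\mathcal Av,v\rangle\le F-c\|v\|_2^2,\qquad
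\|\mathcal Av\|_{-2}^2\le(F+C\|v\|_2^2)(1+\|v\|^2).
\end{gathered}
$$

Then $dv=\mathcal Av\,dt+dW$ has a unique continuous adapted $H$-valued solution from each point of $H$, and $\mathbb E\big(\sup_{[0,t]}\|v\|^4+\int_0^t\|v\|_2^2\big)<\infty$. The solution is Markov if $\mathcal A$ is deterministic and independent of time.

By (4), these hypotheses hold for

$$
\mathcal Av=-av-v_{xxxx}-vv_x-N\Pi_Nv+\tilde h,\qquad F=C(1+\|\tilde h\|^2),
$$

whenever $N\ge0$ and $\tilde h$ is a continuous adapted $H$-valued process with $\mathbb E\int_0^t\|\tilde h\|^4<\infty$. This covers (1) and equation (7) below. Solutions of (1) are unique in law by the Yamada–Watanabe theorem [13].

**Energy.** Itô's formula for the square of the norm [12, Theorem 4.2.5] gives

$$
d\|u\|^2=\big(-2D(u)+2(h,u)+B_1\big)dt+2(u,dW)\le\big(M-D(u)\big)dt+2(u,dW). \tag{5}
$$

In particular, if $u(0)=y$, then

$$
\mathbb E\|u(t)\|^2\le e^{-at}\|y\|^2+M/a. \tag{6}
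$$

## 3. The main estimate

Given $y,z\in H$, let $u$ solve (1) with $u(0)=y$, and let $v$ solve

$$
dv+(av+v_{xxxx}+vv_x)\,dt=\big(h+N\Pi_N(u-v)\big)dt+dW,\qquad v(0)=z. \tag{7}
$$

Put $w=u-v$.

**Proposition 2.** *There are an integer $N\geq1$ and a continuous function $\Phi:H\to[0,\infty)$, bounded on bounded sets, both depending only on $a$, $(e_i)$ and $\omega$, such that under (2)*

$$
\mathbb E\big[e^{\Phi(u(t))}\|w(t)\|^2\big]\le e^{-at}\,e^{\Phi(y)}\|y-z\|^2,\qquad y,z\in H,\ t\ge0 .
$$

*Proof.* We choose four constants, in the order $\eta,K,R,N$. Let $\eta=a/(16(M+a))$.

For each $\delta>0$, the interpolation inequality

$$
\|f'\|_{L^\infty(J)}\le\delta\|f''\|_{L^2(J)}+C_\delta\|f\|_{L^2(J)}
$$

holds with the same $C_\delta$ on every half-line $J$. Take $\delta=\frac12\sqrt{a\eta}$, so that $\delta\|u_{xx}\|\le\frac a4+\frac\eta4D(u)$. We obtain $K=K(a,\eta)$ such that, for every $R\ge1$ and $u\in H^2$,

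$$
\sup_{|x|\ge2R}|u_x|\le\frac a4+\frac\eta4D(u)+aK\|u\|_{L^2(|x|\ge2R)}. \tag{8}
$$

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $[-1,1]$ and $1$ outside $[-2,2]$. Define $\psi(x)=K\chi(x/R)$ and

$$
Y(u)=\sqrt{\eta^2+\|\psi u\|^2},\qquad \Phi(u)=\eta\|u\|^2+Y(u),\qquad G(u)=\frac\eta2D(u)+a\|\psi u\|.
$$

We show that $\Phi$ dissipates at rate $G$, and that $G$ bounds the growth rate of $\|w\|^2$.

*Step 1: choice of $R$.* In this step $C$ depends only on $a,\eta,K,\chi$. Put $\sigma=K\omega(R)^{1/2}$. By (2),

$$
\|\psi h\|^2+\sum b_i^2\|\psi e_i\|^2\le\sigma^2 .
$$

Multiplication by $\psi$ is bounded on $H^2$ and $H^{-2}$, so Itô's formula applies to $\psi u$:

$$
\begin{aligned}
d\|\psi u\|^2=\Big[&-2a\|\psi u\|^2-2\big((\psi^2u)_{xx},u_{xx}\big)+\tfrac43(\psi u,\psi_xu^2)\\
&+2(\psi u,\psi h)+\sum b_i^2\|\psi e_i\|^2\Big]dt+2(\psi^2u,dW).
\end{aligned}
$$

Expand the second term and discard $-2\|\psi u_{xx}\|^2$. Each remaining part contains a derivative of $\psi^2$, so this term is at most $CR^{-1}D(u)$. The third term is at most

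$$
CR^{-1}\|\psi u\|\,\|u\|_\infty\|u\|\le CR^{-1}\|\psi u\|\,D(u).
$$

The square root is concave, so its Itô correction is nonpositive and $dY\le(2Y)^{-1}d\|\psi u\|^2$. We have $Y\ge\eta$, $Y\ge\|\psi u\|$, and $\|\psi u\|^2/Y=Y-\eta^2/Y\ge\|\psi u\|-\eta$. Therefore

$$
dY\le\Big[-a\|\psi u\|+a\eta+\frac CRD(u)+\sigma+\frac{\sigma^2}{2\eta}\Big]dt+Y^{-1}(\psi^2u,dW).
$$

The martingale part of $\Phi(u)$ is $m(t)=\int_0^t(2\eta u+Y^{-1}\psi^2u,dW)$. Since $16\eta B_1\le a$,

$$
\tfrac12\,d\langle m\rangle\le\big(4\eta^2B_1\|u\|^2+\sigma^2\big)dt\le\Big(\frac\eta4D(u)+\sigma^2\Big)dt .
$$

Add $\eta$ times (5) to the inequality for $dY$, and use $\eta(M+a)=a/16$. This gives

$$
d\Phi\le\Big[\frac a{16}+\sigma+\frac{\sigma^2}{2\eta}+\sigma^2-\Big(\frac{3\eta}4-\frac CR\Big)D(u)-a\|\psi u\|\Big]dt+dm-\tfrac12\,d\langle m\rangle .
$$

Since $\sigma\to0$ as $R\to\infty$, we can fix $R$ so that the bracket is at most $a/4-G(u)$. Then

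$$
\Phi(u(t))+\int_0^tG(u)\,ds\le\Phi(y)+\frac{at}4+m(t)-\tfrac12\langle m\rangle(t). \tag{9}
$$

*Step 2: choice of $N$.* Let $I=[-2R,2R]$ and $D_N(f)=D(f)+N\|\Pi_Nf\|^2$. There is an $N$ such that

$$
c_0^2\,\|f\|_{L^2(I)}^2\le\frac\eta2D_N(f)\qquad\text{for all }f\in H^2. \tag{10}
$$

Otherwise there would be a sequence $f_N$ with $\|f_N\|_{L^2(I)}=1$ and $D_N(f_N)$ bounded. It is bounded in $H^2$, and $(f_N,e_i)\to0$ for each $i$, so it tends weakly to $0$ in $H$. Rellich's theorem then gives $f_N\to0$ in $L^2(I)$, a contradiction.

Fix this $N$. Subtracting (7) from (1) and using (4), we get

$$
\frac d{dt}\|w\|^2=-2D_N(w)-(u_x,w^2).
$$

By (10) and (8) respectively,

$$
\int_I|u_x|w^2\le c_0D(u)^{1/2}\|w\|\,\|w\|_{L^2(I)}\le\frac12D_N(w)+\frac\eta4D(u)\|w\|^2,
$$

$$
\int_{\mathbb R\setminus I}|u_x|w^2\le\Big(\frac a4+\frac\eta4D(u)+a\|\psi u\|\Big)\|w\|^2 .
$$

Since $D_N(w)\ge a\|w\|^2$, it follows that

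$$
\frac d{dt}\|w\|^2\le\Big(G(u)-\frac{5a}4\Big)\|w\|^2 .
$$

Gronwall's inequality and (9) now give

$$
e^{\Phi(u(t))}\|w(t)\|^2\le e^{-at}e^{\Phi(y)}\|y-z\|^2\;e^{m(t)-\frac12\langle m\rangle(t)} .
$$

The last factor is a positive local martingale started at $1$, so its expectation is at most $1$. ∎

## 4. Removing the feedback

From now on $N$ is as in Proposition 2, and $b_*=\min_{i\le N}|b_i|>0$. Define

$$
\theta(y,z)=\Big(1+\frac{N^2}{2ab_*^2}\Big)^{1/2}e^{\Phi(y)/2}\|y-z\|,\qquad \mathsf d(y,z)=\min\{1,8\theta(y,z)\}.
$$

We will not need symmetry or a triangle inequality for these functions.

**Lemma 3.** *For all $y,z\in H$ and $t>0$ there is a coupling $(X,X')$ of $P_t(y,\cdot)$ and $P_t(z,\cdot)$ such that, with $\theta=\theta(y,z)$,*

$$
\mathbb E\,\mathsf d(X,X')\le8e^{-at/2}\theta+\sqrt{1-e^{-\theta^2}}.
$$

*Proof.* Let $g_i=Nb_i^{-1}(w,e_i)$ for $i\le N$. Equation (7) is (1) with $d\beta_i$ replaced by $d\beta_i+g_i\,ds$ for $i\le N$. Put

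$$
\tau_n=t\wedge\inf\Big\{s:\int_0^s|g|^2\ge n\Big\},\qquad
Z=\exp\Big(-\sum_{i\le N}\int_0^{\tau_n}g_i\,d\beta_i-\frac12\int_0^{\tau_n}|g|^2ds\Big).
$$

By Girsanov's theorem, under $\mathbb Q=Z\,\mathbb P$ the process $\widetilde W(s)=W(s)+\int_0^{s\wedge\tau_n}N\Pi_Nw\,dr$ is a Wiener process with the covariance of $W$. Let $\tilde v$ solve (1) with noise $\widetilde W$ and $\tilde v(0)=z$. Under $\mathbb Q$, the law of $\tilde v(t)$ is $P_t(z,\cdot)$. On $[0,\tau_n]$ the processes $v$ and $\tilde v$ solve the same equation, so they coincide there, by (4) and Gronwall's inequality. Hence, for every Borel set $\Gamma\subset H$,

$$
|\mathbb P(v(t)\in\Gamma)-P_t(z,\Gamma)|\le\mathbb P(\tau_n<t)+\tfrac12\mathbb E|Z-1|.
$$

Proposition 2 and $\Phi\ge0$ give

$$
-\mathbb E\ln Z=\frac12\,\mathbb E\int_0^{\tau_n}|g|^2ds\le\frac{N^2}{2b_*^2}\int_0^\infty\mathbb E\|w\|^2ds\le\theta^2 .
$$

Write $Z-1=(\sqrt Z-1)(\sqrt Z+1)$. The inequalities of Cauchy–Schwarz and Jensen give the Bretagnolle–Huber bound [1]:

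$$
\big(\tfrac12\mathbb E|Z-1|\big)^2\le1-\big(\mathbb E\sqrt Z\big)^2\le1-e^{\mathbb E\ln Z}\le1-e^{-\theta^2}.
$$

Since $g$ is continuous, $\mathbb P(\tau_n<t)\to0$. So the total variation distance between the law of $v(t)$ and $P_t(z,\cdot)$ is at most $\sqrt{1-e^{-\theta^2}}$.

By maximal coupling and the gluing lemma [14, Chapter 1], an extension of the probability space carries a random variable $X'$ with law $P_t(z,\cdot)$ such that $\mathbb P(X'\ne v(t))\le\sqrt{1-e^{-\theta^2}}$. Take $X=u(t)$. Then

$$
\mathbb E\,\mathsf d(X,X')\le8\,\mathbb E\,\theta(u(t),v(t))+\mathbb P(X'\ne v(t)).
$$

Finally, $\mathbb E\,\theta(u(t),v(t))\le e^{-at/2}\theta$ by Proposition 2 and Cauchy–Schwarz. ∎

## 5. Contraction

Let $U(y,z)=\frac a{2M}(\|y\|^2+\|z\|^2)$. The function $\theta$ is bounded on $\{U\le4\}$. So we can choose first $\varepsilon\in(0,\frac12)$ and then $T\ge1$ such that $8e^{-aT/2}\le1$ and

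$$
\sqrt{1-e^{-\theta^2}}\le1-2\varepsilon,\qquad 8e^{-aT/2}\theta\le\varepsilon\qquad\text{on }\{U\le4\}.
$$

Put $\rho=\sqrt{\mathsf d\,(1+\varepsilon U)}$ and $\kappa=\sqrt{1-\varepsilon^2}$.

**Lemma 4.** *If $\|f\|_{L(H)}\le1$ and $t\ge T$, then*

$$
|P_tf(y)-P_tf(z)|\le2\kappa^{\lfloor t/T\rfloor}\rho(y,z),\qquad y,z\in H .
$$

*Proof.* Let $s\ge T$, and let $(X,X')$ be the coupling of Lemma 3 at time $s$. Functions written without arguments are evaluated at $(y,z)$. By (6), $\mathbb E\,U(X,X')\le1+U/4$. By Cauchy–Schwarz,

$$
\big(\mathbb E\rho(X,X')\big)^2\le\mathbb E\,\mathsf d(X,X')\cdot(1+\varepsilon+\varepsilon U/4).
$$

The second factor is at most $(1+\varepsilon)(1+\varepsilon U)$. We claim that the product is at most $\kappa^2\rho^2$.

- If $\mathsf d<1$, the first factor is at most $2\theta=\mathsf d/4$, and $(1+\varepsilon)/4\le\kappa^2$.
- If $\mathsf d=1$ and $U\le4$, the first factor is at most $1-\varepsilon$, and $(1-\varepsilon)(1+\varepsilon)=\kappa^2$.
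- If $\mathsf d=1$ and $U>4$, the first factor is at most $1$, and $1+\varepsilon+\varepsilon U/4\le1-\varepsilon^2+\frac34\varepsilon U\le\kappa^2(1+\varepsilon U)$.

Thus $\mathbb E\rho(X,X')\le\kappa\rho(y,z)$. It follows that if a bounded Borel function $f$ satisfies $|f(y)-f(z)|\le L\rho(y,z)$ for all $y,z$, then $P_sf$ satisfies the same bound with $\kappa L$ in place of $L$.

If $\|f\|_{L(H)}\le1$, we may take $L=2$, because $\rho\ge\mathsf d\ge\min\{1,\|y-z\|\}$. Now iterate $n=\lfloor t/T\rfloor$ times with $s=t/n\geq T$. ∎

## 6. Proof of Theorem 1

**Smoothing.** Let $S(t)$ be the Fourier multiplier $e^{-t(a+\xi^4)}$. For $0<t\le1$, Plancherel's theorem gives

$$
\|S(t)f\|_2\le Ct^{-1/2}\|f\|,\qquad \|S(t)\partial_xf\|_2\le Ct^{-7/8}\|f\|_{L^1},\qquad \int_0^1\|S(s)f\|_2^2\,ds\le C\|f\|^2 .
$$

The middle bound uses $\|\hat f\|_\infty\le C\|f\|_{L^1}$ and $\int(1+\xi^2)^2\xi^2e^{-2t\xi^4}d\xi\le Ct^{-7/4}$. Apply these bounds, the Itô isometry and (6) to Duhamel's formula

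$$
u(t)=S(t)y+\int_0^tS(t-s)\Big(h-\tfrac12\partial_x\big(u(s)^2\big)\Big)ds+\int_0^tS(t-s)\,dW(s).
$$

Since $\|u^2\|_{L^1}=\|u\|^2$, we get $\mathbb E\|u(t)\|_2\le Ct^{-1/2}(1+\|y\|^2)$ for $0<t\le1$. The Markov property and (6) then give

$$
\mathbb E\|u(t)\|_2\le C(1+\|y\|^2),\qquad t\ge1. \tag{11}
$$

In particular $P_t(y,V)=1$ for all $t>0$, so the Markov process restricts to $V$, which is the setting of [5]. As usual, we identify Borel measures on $V$ with Borel measures on $H$ carried by $V$.

**Convergence.** Define $\gamma>0$ by $e^{-2\gamma T}=\kappa$. Let $s\ge t\ge T$, and write $P_sf(0)=\int P_tf(z)\,P_{s-t}(0,dz)$. Since $\rho(y,z)\le C(1+\|y\|+\|z\|)$, Lemma 4 and (6) give

$$
|P_tf(y)-P_sf(0)|\le C(1+\|y\|)\,e^{-2\gamma t}\,\|f\|_{L(H)}. \tag{12}
$$

Now let $\|f\|_{L(V)}\le1$ and $k\ge1$, and let $J_k$ be the Fourier projection onto $\{1+\xi^2\le k^2\}$. Then

$$
\|f\circ J_k\|_{L(H)}\le k,\qquad |f(z)-f(J_kz)|\le\|z\|_2/k\quad(z\in H^2).
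$$

Apply (12) to $f\circ J_k$, bound the two errors by (11), and take $k=e^{\gamma t}$. This yields

$$
\|P_t(y,\cdot)-P_s(0,\cdot)\|^*_{L(V)}\le C(1+\|y\|^2)\,e^{-\gamma t},\qquad s\ge t\ge T. \tag{13}
$$

The dual-Lipschitz metric on the probability measures on $V$ is complete and metrises weak convergence [3, Chapter 11]. By (13) with $y=0$, the measures $P_s(0,\cdot)$ therefore converge to a probability measure $\mu$ on $V$. Letting $s\to\infty$ in (13) proves (3) for $t\ge T$. For $t<T$ the left side of (3) is at most $2$, so it suffices to enlarge $C$.

**Stationarity and uniqueness.** Let $f$ be bounded and Lipschitz on $H$, and let $r\ge T$. By Lemma 4, $P_rf$ is continuous on $H$, and hence on $V$. So

$$
\mu(P_rf)=\lim_{s\to\infty}P_{s+r}f(0)=\mu(f).
$$

Such functions determine measures on $H$, so $\mu P_r=\mu$ for $r\ge T$. For any $r\ge0$ it follows that $\mu P_r=\mu P_{T+r}=\mu$.

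If $\nu$ is any stationary measure on $H$, then $\nu(f)=\nu(P_tf)\to\mu(f)$ by (3) and bounded convergence. Hence $\nu=\mu$. ∎
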